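\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Embeddings of normal crossing varieties]{On embeddings of
projective normal crossing varieties as hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar asked which simple normal crossing varieties are hypersurfaces
in complex manifolds, and which are hypersurfaces in smooth projective
varieties. We show that the two questions have different answers even
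for projective varieties. In every dimension $n\geq2$ there is a
projective simple normal crossing variety which is a hypersurface in a
smooth complete variety, but in no K\"ahler manifold, compact or not.
Three further examples show that smooth projective varieties, smooth
algebraic varieties, Moishezon manifolds, compact complex manifolds and
arbitrary complex manifolds contain five different classes of projective
simple normal crossing hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}
Let $Z=\bigcup Z_i$ be a connected complex projective variety of
dimension $n$ with \emph{simple normal crossings} (snc). Thus the
irreducible components $Z_i$ are smooth, and $Z$ is locally isomorphic
to a union of coordinate hyperplanes in $\CC^{n+1}$. We say that $Z$
\emph{is a hypersurface} in a connected complex manifold $X$ if it is
isomorphic to a reduced divisor on $X$. A smooth $Z$ is a hypersurface
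in $Z\times\PP^1$, and every snc curve lies on a smooth projective
surface (\cite{AK}).

For $n\geq2$ there may be no such $X$. The first obstruction is
classical: the normal bundle of $Z$ must extend a line bundle on the
singular locus which is determined by $Z$ (see \cite{Friedman}). For
example, glue two planes by identifying a conic in the first with a line
in the second. The resulting surface is projective. It is not a
hypersurface, since the normal bundle of the first plane would have
degree $1$ on the conic. Further obstructions, for the case of a trivial
normal bundle, appear in the nonsmoothable examples of U.~Persson and
H.~Pinkham \cite{PP}.

Among the open problems of \cite{Kollar}, J.~Koll\'ar asks which proper
snc spaces are hypersurfaces in a complex manifold, and which projective
snc varieties are hypersurfaces in a smooth projective variety. It is
left open there whether, for projective $Z$, the first property implies
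the second. The difficulty is that neither the ambient manifold nor the
normal bundle is prescribed. A projective divisor on a nonprojective
manifold can often be embedded again in an unrelated projective variety,
so one needs obstructions which apply to all embeddings of $Z$ at once.

We prove that the implication is false. More precisely, consider the
properties that $Z$ is a hypersurface in
\begin{enumerate}
\item a smooth projective variety;
\item a smooth algebraic variety;
\item a Moishezon manifold;
\item a compact complex manifold;
\item a complex manifold.
\end{enumerate}
Each implies the next one; for $(2)\Rightarrow(3)$ use the theorems of
Nagata and Hironaka. We show that none of these implications can be
reversed in any dimension $n\geq2$ (Corollary~\ref{C:chain}). To our
knowledge, no two of the five properties had been separated before. The
first example has a stronger, local property: none of its embeddings
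admits a K\"ahler neighbourhood (Theorem~\ref{T:kahler}). The other
three are given in Theorems~\ref{T:algebraic}, \ref{T:moishezon} and
\ref{T:compact}. We do not classify the varieties having any one of the
five properties, so this part of Koll\'ar's questions is not settled
here.

The ambient manifolds come from old constructions: the two threefolds of
H.~Hironaka (\cite{Hartshorne}, Appendix~B), the torus fibration of
A.~Blanchard \cite{Blanchard}, and unramified neighbourhoods of the kind
used by M.~Nori \cite{Nori}. Our task is to choose in them a divisor
small enough to be projective and large enough to retain the pathology.
The obstruction in Theorem~\ref{T:kahler} comes from solving
$\bar\partial$-equations on the components and comparing the solutions
on the double curves and at a triple point. This is a version, with
coefficients in $\Omega^1_X$, of the diagram chase that relates
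$H^*(Z,\OO_Z)$ to the dual complex of $Z$ (\cite{Stepanov}, \S2; see
also \cite{ABW}). The other obstructions come from the Hodge index
theorem, from S.~Mori's bend and break argument \cite{Mori}, and from
the compactness theorems of A.~Fujiki.

\section{K\"ahler manifolds}\label{S:kahler}
We begin with two standard facts that are used in all the examples. The
\emph{double locus} of $Z$ is the union of the intersections
$Z_i\cap Z_j$, $i\ne j$.

\begin{lemma}\label{L:degrees}
Let $Z$ be a hypersurface in $X$. Let $C\subset Z_j$ be a curve whose
class in $H_2(Z_j,\mathbb Q)$ is a linear combination of classes of
curves lying in the double locus. Then the numbers $Z_i\cdot C$ do not
depend on $X$.
\end{lemma}
\begin{proof}
We may assume that $C$ is irreducible and lies in the double locus.
Given $i$, choose $k\ne i$ with $C\subset Z_k$. The line bundle
$\OO_X(Z_i)|_{Z_k}=\OO_{Z_k}(Z_i\cap Z_k)$ depends only on $Z$.
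\end{proof}

\begin{lemma}\label{L:gluing}
Let $Z$ be a compact snc surface, and let $L_i$ be line bundles on its
components. Isomorphisms between the $L_i$ along the double curves which
are compatible at the triple points define a line bundle on $Z$. It is
ample if all $L_i$ are ample. If the double curves are rational and
there is only one triple point, then such isomorphisms exist as soon as
the degrees of the $L_i$ agree on each double curve.
\end{lemma}
\begin{proof}
The first statement follows from the exact sequence of sheaves
$$1\to\OO_Z^*\to\prod\OO_{Z_i}^*\to\prod\OO_{Z_i\cap Z_j}^*\to
\prod\OO_{Z_i\cap Z_j\cap Z_k}^*\to1\,.$$
Ampleness can be checked on irreducible components. For the last
statement, choose arbitrary isomorphisms and multiply one of them by a
suitable constant.
\end{proof}

In every section we construct an snc surface $Z$ in a smooth threefold
$Y$. The $n$-dimensional example is then
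$$\wh Z=Z\times\PP^m\subset Y\times\PP^m,\qquad m=n-2\,.$$
A hat always denotes the product with $\PP^m$, and $Z$ is identified
with a fixed slice of $\wh Z$. By a \emph{vertical line} we mean a line
in some $\{z\}\times\PP^m$; for $m=0$ all statements about them are to
be omitted. A vertical line can be moved into the double locus. Hence,
in any manifold $X$ containing $\wh Z$ as a hypersurface, all components
of $\wh Z$ have degree $0$ on it, and $K_X$ has degree $-(m+1)$ by
adjunction. As usual, $\FF_k$ is the ruled surface
$\PP(\OO\oplus\OO(k))$ over $\PP^1$.

The first two examples are built from pencils of quadrics. Put
$Q=x_0^2+x_1^2+x_2x_3$, and for $\varepsilon\in\{0,1\}$ let
\begin{equation}\label{E:pencil}
V_\varepsilon=\{x_0x_1-\varepsilon x_2^2=tQ\}\subset\PP^3\times\PP^1.
\end{equation}
This is the blowup of $\PP^3$ along the base curve of the pencil. The
singular fibres correspond to $t=0$ and $t=\pm1/2$. The last two are
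quadric cones whose vertices $v_\pm=(1:\pm1:0:0)$ are not on the base
curve. A point of $V_\varepsilon$ is singular exactly when it is a
singular point of a fibre and lies over the base curve. Thus $V_0$ has
two singular points $p_1=(0:0:1:0)$ and $p_2=(0:0:0:1)$, and $V_1$ has
the single singular point $p_2$. All of them lie over $t=0$.

\begin{theorem}\label{T:kahler}
For every $n\geq2$ there is a projective snc variety of dimension $n$
which is a hypersurface in a smooth complete algebraic variety, but is
not a hypersurface in any K\"ahler manifold, compact or not.
\end{theorem}
\begin{proof}
\emph{Construction.} Let $V$ be the blowup of $V_0$ at $v_+$ and $v_-$.
It is projective. Its fibre over $\pm1/2$ is $S_\pm+2D_\pm$, where
$S_\pm\simeq\FF_2$ and $D_\pm$ is the exceptional plane. Its fibre over
$0$ consists of two planes $\Pi_1=\{x_0=0\}$ and $\Pi_2=\{x_1=0\}$.

Near $p_1$ and $p_2$ the dehomogenized forms $x_0,x_1,Q$ are coordinates
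on $\PP^3$, and $V$ is the ordinary double point $x_0x_1=tQ$. The blowup
of one of the two planes is a small resolution of this point. It blows
up that plane at the point and leaves the other plane unchanged. Blow up
$\Pi_1$ over $V\setminus\{p_2\}$ and $\Pi_2$ over $V\setminus\{p_1\}$,
and glue the results. We get a smooth complete variety $Y$. Its fibre
over $0$ is $Z_1+Z_2$, where $Z_i\simeq\FF_1$ is the blowup of $\Pi_i$
at $p_i$. Let $c_i\subset Z_i$ be the exceptional curve. The curve
$\ell=Z_1\cap Z_2$ meets $c_i$ transversally at one point, which we
again call $p_i$.

Let $G,G'\subset Y$ be the strict transforms of the planes
$\{x_2=x_3\}$ and $\{x_2=-x_3\}$, and put
$$Z=Z_1\cup Z_2\cup S_+\cup D_+\cup S_-\cup D_-\cup G\cup G'.$$
Each of the two planes avoids $p_1$ and $p_2$, meets the base curve
transversally at four points, and cuts each cone in two distinct
rulings. Their common line misses the base curve and the line
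$\Pi_1\cap\Pi_2$, passes through $v_+$ and $v_-$, and lies on neither
cone. It follows that $Z$ is an snc divisor.

The surface $G$ is a plane blown up at six points. The projection
$G\to\PP^1$ has three singular fibres,
$$l_1+l_2\quad\text{and}\quad r_\pm+r'_\pm+2y_\pm\,,$$
where $l_i=G\cap Z_i$, $r_\pm\sqcup r'_\pm=G\cap S_\pm$ and
$y_\pm=G\cap D_\pm$. The remaining double curve $b=G\cap G'$ is smooth,
rational and horizontal. So the double curves span $H_2(G,\mathbb Q)$.
Since $G$ and $G'$ are linearly equivalent, the normal bundle of $G$ in
$Y$ is $\OO_G(b)$.

\emph{Projectivity.} Take $\OO(-2c_i)$ on $Z_i$ and the trivial bundles
on the other six components. The curves $c_i$ meet no double curve
except $\ell$, so along the other double curves these bundles are
canonically identified. Along $\ell$ we identify $\OO_\ell(-2p_1)$ with
$\OO_\ell(-2p_2)$ by multiplication by $(x_2/x_3)^2$. This function
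equals $1$ at both triple points $\ell\cap G$ and $\ell\cap G'$. By
Lemma~\ref{L:gluing} we obtain a line bundle on $Z$. The map $Y\to V$
contracts only $c_1$ and $c_2$. Hence the product of our bundle with the
pullback of a sufficiently ample bundle on $V$ is ample on every
component, and $Z$ is projective.

\emph{The obstruction.} Suppose that $\wh Z$ is a hypersurface in a
manifold $X$ with a K\"ahler form $\omega$. The double curves $\ell$ and
$l_i$ span $H_2(Z_i,\mathbb Q)$. By Lemma~\ref{L:degrees} and adjunction,
\begin{equation}\label{E:numbers}
\wh Z_i\cdot c_i=-1,\qquad \wh Z_{3-i}\cdot c_i=1,\qquad
K_X\cdot c_i=0\,.
\end{equation}
A line bundle on $\wh G$ is determined by its degrees on curves. So the
same lemma shows that the normal bundle $N$ of $\wh G$ in $X$ is the
pullback of $\OO_G(b)$. As $b$ is connected and $H^1(G,\OO_G)=0$, we get
\begin{equation}\label{E:vanishing}
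H^1(\wh G,N^{-1})=0\,.
\end{equation}

The curves $r_\pm$ and $r'_\pm$ are fibres of the ruled surface $S_\pm$.
Therefore every class from $H^2(X,\RR)$ restricts to the subspace of
$H^2(G,\RR)$ orthogonal to $r_+-r'_+$ and $r_--r'_-$. This subspace has
dimension $7-2=5$. The classes $l_1,l_2,y_+,y_-,b$ lie in it and are
independent, as one sees by intersecting them in turn with a fibre,
$r_+$, $r_-$, $l_1$ and $b$. These five classes are the restrictions of
$\wh Z_1,\wh Z_2,\wh D_+,\wh D_-,\wh G'$.

Subtract from $\omega$ a multiple of a Chern form of $K_X$, so that the
result has degree $0$ on vertical lines. Then subtract a suitable real
combination of Chern forms of the five divisors above. We obtain a
closed $(1,1)$-form $a$ on $X$ whose class vanishes on $\wh G$. The
divisors $\wh D_\pm$ and $\wh G'$ miss $c_1$ and $c_2$, so
\eqref{E:numbers} gives
$$\int_{c_1+c_2}a=\int_{c_1+c_2}\omega>0\,.$$
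This contradicts the next lemma.
\end{proof}

\begin{lemma}\label{L:chase}
Let $\wh Z$ be as above, embedded as a hypersurface in a complex
manifold $X$. If $a$ is a closed $(1,1)$-form on $X$ whose class
vanishes in $H^2(\wh G,\CC)$, then $\int_{c_1}a=\int_{c_2}a=0$.
\end{lemma}
\begin{proof}
Put $\gamma_i=\int_{c_i}a$. Since $a$ has degree $0$ on $l_i$, its class
on $Z_i$ is $-\gamma_i[c_i]$. Integration over $\ell$ shows that
$\gamma_1=\gamma_2$. Call this number $\gamma$ and assume that
$\gamma\ne0$.

Let $s_i$ be a section of $\OO_{Z_i}(c_i)$ defining $c_i$, and fix a
Hermitian norm on this bundle. Outside $c_i$ its Chern form is
$\frac{\sqrt{-1}}{2\pi}\bar\partial\partial\log\|s_i\|^2$. By Hodge
theory on $Z_i$ we can write $a|_{Z_i}=\bar\partial\theta_i$ outside
$c_i$, where
$$\theta_i=-\gamma\,\frac{\sqrt{-1}}{2\pi}\,\partial\log\|s_i\|^2+
(\text{a smooth $(1,0)$-form on }Z_i)\,.$$
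The form $\theta_1|_\ell-\theta_2|_\ell$ is holomorphic outside $p_1$
and $p_2$, and has simple poles with nonzero residues at these points.
Since $\ell\simeq\PP^1$, this form has no zeros.

On the other hand, consider the exact sequence
$$0\to N^{-1}\to\Omega^1_X|_{\wh G}\to\Omega^1_{\wh G}\to0\,.$$
Regard $a$ as a $(0,1)$-form on $\wh G$ with values in
$\Omega^1_X|_{\wh G}$. Its class maps to $0$ in
$H^1(\wh G,\Omega^1_{\wh G})$. It is therefore $0$ by
\eqref{E:vanishing}, whose proof did not use $\omega$. Thus
$a=\bar\partial\eta$ for a smooth section $\eta$ of
$\Omega^1_X|_{\wh G}$.

The curve $l_i$ is disjoint from $c_i$. Both $\eta$ and $\theta_i$
define smooth sections of $\Omega^1_{Z_i}|_{l_i}$, and these sections
have the same image under $\bar\partial$. Their difference is a
holomorphic section of
$$\Omega^1_{Z_i}|_{l_i}\simeq\Omega^1_{\PP^2}|_{\text{line}}\simeq
\OO(-2)\oplus\OO(-1)\,,$$
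so it is zero. Let $x=l_1\cap l_2=\ell\cap G$. We have shown that on the
tangent line $T_x\ell$ both $\theta_1$ and $\theta_2$ coincide with
$\eta$. Hence $\theta_1|_\ell-\theta_2|_\ell$ vanishes at $x$, a
contradiction.
\end{proof}

\section{Algebraic varieties}
\begin{theorem}\label{T:algebraic}
For every $n\geq2$ there is a projective snc variety of dimension $n$
which is a hypersurface in a Moishezon manifold, but is not a
hypersurface in any smooth algebraic variety.
\end{theorem}
\begin{proof}
\emph{Construction.} We use the threefold $V_1$ from \eqref{E:pencil}.
Near its singular point it is given by
$$x_0x_1-t(x_0^2+x_1^2)=x_2(x_2+t)\,.$$
After an analytic change of $x_0,x_1$ depending on $t$, this becomes
$uv=x_2(x_2+t)$. Take an analytic small resolution of this point. The
fibre over $0$ is then the minimal resolution $\FF_2$ of the quadric
cone. Blow up a ruling $f$ of this fibre, and also the point $v_+$. The
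result is a Moishezon threefold $Y$. Its fibres over $0$ and $1/2$ are
$$W_0=Z_1+Z_2\quad\text{and}\quad W_1=S+2D\,.$$
Here $Z_1\simeq S\simeq\FF_2$, $D\simeq\PP^2$, and
$Z_2\simeq f\times\PP^1$ because the normal bundle of $f$ is trivial. We
identify $Z_1\cap Z_2$ with $f$. The curve $k=S\cap D$ is the negative
section of $S$ and a conic on $D$.

Let $G\subset Y$ be the preimage of a general plane in $\PP^3$. By
Bertini's theorem,
$$Z=Z_1\cup Z_2\cup G\cup S\cup D$$
is an snc divisor. Its double curves are $f$, $k$, $l_i=G\cap Z_i$ and
$q=G\cap S$, and it has one triple point. Let $c_1$ be the negative
section of $Z_1$, and let $c_2$ be the fibre of $Z_2\to f$ which meets
$c_1$. We have the linear equivalences
$$l_1\sim c_1+2f\ \text{ on }Z_1,\qquad l_2\sim c_2\ \text{ on }Z_2,
\qquad q\sim l_1+l_2\ \text{ on }G\,.$$

\emph{Projectivity.} The surface $G$ is a plane blown up at five points
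of a smooth conic, namely the four base points and the point on $f$. So
$-K_G$ is ample, and $l_1,l_2$ are $(-1)$-curves on $G$. Take $-3K_G$ on
$G$ and $\OO(2)$ on $D$. On $Z_i$ take the bundle with degrees $1$ on
$f$ and $3$ on $l_i$. On $S$ take the bundle with degrees $4$ on $k$ and
$6$ on $q$. These bundles are ample and their degrees agree on the
double curves. By Lemma~\ref{L:gluing}, $Z$ is projective.

\emph{The obstruction.} Suppose that $\wh Z$ is a hypersurface in a
smooth algebraic variety $X$. We may assume that $X$ is complete. In an
affine neighbourhood of the point $c_1\cap c_2$ choose a function which
vanishes at this point, but not identically on $c_1$ or on $c_2$. The
closure of its zero divisor has positive degree on $c_1+c_2$. This
contradicts the next lemma.
\end{proof}

\begin{lemma}
If $\wh Z$ is a hypersurface in a smooth complete variety $X$, then
$c_1+c_2=0$ in $H_2(X,\RR)$.
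\end{lemma}
\begin{proof}
On each of $Z_1,Z_2,S,D$ the double curves span the rational homology in
degree $2$. The divisors $W_0$ and $W_1$ are fibres of $Y\to\PP^1$. So,
by Lemma~\ref{L:degrees}, the bundle $\OO_X(\wh W_j)$ is trivial on
every component of $\wh W_j$. Also $\wh W_0$ and $\wh W_1$ are disjoint.

Choose a birational morphism $\mu\colon X'\to X$ with $X'$ smooth and
projective, and an ample class $A$ on $X'$. The form
$(x,y)\mapsto x\cdot y\cdot A^{n-1}$ on $H^{1,1}(X',\RR)$ vanishes on
the span of $\mu^*\wh W_0$ and $\mu^*\wh W_1$. By the Hodge index
theorem this form is nondegenerate with exactly one positive square, so
the two classes are linearly dependent. Since $\mu^*$ is injective, the
same holds for $\wh W_0$ and $\wh W_1$. Both restrict to the nonzero
class $[q]$ on $G$. Therefore
\begin{equation}\label{E:equal}
[\wh W_0]=[\wh W_1]\quad\text{in }H^2(X,\RR)\,.
\end{equation}

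Now let $H\in H^2(X,\RR)$ be arbitrary. Put $\beta=H\cdot f$,
$\gamma_i=H\cdot c_i$ and $\gamma=\gamma_1+\gamma_2$. Then
$H\cdot q=2\beta+\gamma$, and
\begin{align*}
(H|_{Z_1})^2&=2\beta(\beta+\gamma_1), &
(H|_{Z_2})^2&=2\beta\gamma_2,\\
(H|_S)^2&=\tfrac12(H\cdot q)^2-\tfrac12(H\cdot k)^2, &
(H|_D)^2&=\tfrac14(H\cdot k)^2.
\end{align*}
Hence
$$H^2\cdot W_1-H^2\cdot W_0=
\tfrac12(2\beta+\gamma)^2-2\beta(\beta+\gamma)=\tfrac12\gamma^2.$$
Let $\lambda$ be the degree of $H$ on vertical lines, with
$\lambda^m=1$ if $m=0$. By \eqref{E:equal},
$$0=H^n\cdot(\wh W_1-\wh W_0)=\tfrac12\binom n2\lambda^m\gamma^2.$$
Here $\lambda$ and $\gamma$ are linear functions of $H$, and $\lambda$
does not vanish at $K_X$. Thus $\gamma=0$ for all $H$.
\end{proof}

\section{Moishezon manifolds}
Our next obstruction applies to a wider class of manifolds.
\begin{definition}
A compact complex manifold belongs to \emph{Fujiki's class $\mathcal C$}
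if it is bimeromorphic to a compact K\"ahler manifold.
\end{definition}
All Moishezon manifolds belong to $\mathcal C$. If $X$ belongs to
$\mathcal C$, then every irreducible component of the reduced Douady
space of $X$ is compact (\cite{Fujiki1}).

\begin{theorem}\label{T:moishezon}
For every $n\geq2$ there is a projective snc variety of dimension $n$
which is a hypersurface in a compact complex manifold, but is not a
hypersurface in any manifold of class $\mathcal C$.
\end{theorem}
\begin{proof}
\emph{Construction.} Let $s,t$ be homogeneous coordinates on $\PP^1$.
For $(a,b)\in\CC^2\setminus\{0\}$ the section
$(as+\bar bt,\ bs-\bar at)$ of $\OO(1)^{\oplus2}$ has no zeros. So the
sections with $a,b\in\mathbb Z[\sqrt{-1}]$ form a lattice in every
fibre. The quotient of the total space by these sections is Blanchard's
compact threefold $B\to\PP^1$. Its fibre
$A=\CC^2/\mathbb Z[\sqrt{-1}]^2$ over $(1:0)$ is an abelian surface, and
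its zero section $C_0$ has normal bundle $\OO(1)^{\oplus2}$.

Blow up $C_0$. The exceptional divisor is $C_0\times\PP^1$, and it has
degree $1$ on the horizontal curves $C_0\times\{\mathrm{pt}\}$. Next
blow up one horizontal curve $C_1$; its normal bundle is
$\OO\oplus\OO(1)$. Call the result $Y$. Let $E\simeq\PP^1\times\PP^1$
and $E'\simeq\FF_1$ be the two exceptional divisors on $Y$, and let $F$
be the fibre over $(1:0)$. It is the surface $A$ blown up twice. Then
$$Z=F\cup E\cup E'$$
is an snc divisor with one triple point. Its double curves are the
fibres $e=F\cap E$ and $e'=F\cap E'$ of $E$ and $E'$, and the curve
$E\cap E'$, which we identify with $C_1$. The last one has
self-intersection $1$ on $E'$.

\emph{Projectivity.} Take any ample bundle on $F$, with degrees $d$ and
$d'$ on $e$ and $e'$. On $E$ and $E'$ take the bundles with degrees $d$
and $d'$ on $e$ and $e'$ respectively, and with degree $d'+1$ on $C_1$.
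They are ample, and Lemma~\ref{L:gluing} applies.

\emph{The obstruction.} Suppose that $\wh Z$ is a hypersurface in a
manifold $X$ of class $\mathcal C$. The set $R=(e\cup e')\times\PP^m$ is
a fibre of the map $\wh F\to A$, and it lies in the double locus. For
every curve $\Gamma\subset R$ we have
\begin{equation}\label{E:signs}
\wh F\cdot\Gamma=0,\qquad(\wh E+\wh E')\cdot\Gamma\leq0\,.
\end{equation}
Indeed, by Lemma~\ref{L:degrees} this can be checked on $Y\times\PP^m$,
where $F$ is a fibre and $E+E'$ is the pullback of the exceptional
divisor of the first blowup.

Let $C\ne C_1$ be a horizontal curve on $E$. It misses $\wh E'$ and
meets $\wh F$ transversally at one point $p\in e$. It is homologous to
$C_1$ on $E$, so $\wh E\cdot C=1$ by Lemma~\ref{L:degrees}. Its normal
bundle $N$ in $X$ fits into the sequence
$$0\to N_{C/\wh E}=\OO^{\oplus(m+1)}\to N\to\OO(1)\to0\,.$$
Hence $h^0(N(-p))=1$ and $h^1(N(-p))=0$. Thus the deformations of $C$
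passing through $p$ form a smooth germ of a curve in the Douady space.
They do not stay in $\wh E$, since $h^0(N_{C/\wh E}(-p))=0$. By Fujiki's
theorem, this germ extends to a compact irreducible curve parametrizing
subspaces through $p$. Let $T$ be its normalization.

Resolve the component of the universal family over $T$ which contains
$C$, without changing it near $C$. We get a smooth compact surface
$\Sigma$, a map $\Sigma\to T$ with general fibre $\PP^1$ and with $C$ as
one of the fibres, and a map $g\colon\Sigma\to X$. There is a section
$\sigma\subset\Sigma$ with $g(\sigma)=p$, and $g(\Sigma)$ is not
contained in $\wh Z$.

The effective divisor $g^*\wh F$ contains $\sigma$ and has degree $1$ on
the fibres. So its other components lie in fibres, and they are rational
curves. Let $\Delta$ be the connected component of this divisor which
contains $\sigma$, taken with its multiplicities. There are no rational
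curves on $A$, hence $g(\Delta)\subset R$. By \eqref{E:signs}, for every
component $\Gamma$ of $\Delta$,
$$\Delta\cdot\Gamma=g^*\wh F\cdot\Gamma=\wh F\cdot g_*\Gamma=0\,.$$
It follows that $\Delta$ is nef. The effective divisor
$g^*(\wh E+\wh E')$ contains the fibre $C$. Using \eqref{E:signs} again,
we get
$$1=\Delta\cdot C\leq\Delta\cdot g^*(\wh E+\wh E')=
(\wh E+\wh E')\cdot g_*\Delta\leq0\,,$$
a contradiction.
\end{proof}

\section{Compact manifolds}
\begin{theorem}\label{T:compact}
For every $n\geq2$ there is a projective snc variety of dimension $n$
which is a hypersurface in a K\"ahler manifold, but is not a
hypersurface in any compact complex manifold.
\end{theorem}
\begin{proof}
Let $e$ and $l$ be disjoint sections of $\FF_1$, and consider the snc
divisor
$$Z^0=(\{0,\infty\}\times\FF_1)\cup(\PP^1\times(e\cup l))
\subset\PP^1\times\FF_1\,.$$
Its dual complex is a circle with four vertices. Pull back the connected
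double covering of this circle along the map from $Z^0$ to its dual
complex (\cite{Stepanov}, \S3). We obtain an unramified double covering
$Z\to Z^0$, where $Z$ is a cycle of eight surfaces. It is projective,
being finite over $Z^0$. Choose an open neighbourhood of $Z^0$ of which
$Z^0$ is a deformation retract. The covering extends to a covering $Y$
of this neighbourhood, so $Z$ is a hypersurface in the K\"ahler manifold
$Y$.

Let $W$ and $W'$ be the two components of $Z$ over $\{0\}\times\FF_1$.
They are disjoint. A curve $\PP^1\times\{\mathrm{pt}\}\subset
\PP^1\times e$ has a lifting $C$ which meets $W$ transversally at one
point and misses $W'$. Suppose that $\wh Z$ is a hypersurface in a
compact manifold $X$. The double curves $e$ and $l$ span
$H_2(\FF_1,\mathbb Q)$. So, by Lemma~\ref{L:degrees}, the normal bundles
of $\wh W$ and $\wh W'$ in $X$ are trivial. By the next lemma, $\wh W$
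and $\wh W'$ are homologous. But $\wh W\cdot C=1$ and $\wh W'\cdot C=0$.
\end{proof}

\begin{lemma}
Let $M$ and $M'$ be disjoint connected smooth hypersurfaces in a
connected compact complex manifold $X$. Assume that both are projective,
have trivial normal bundles, and satisfy $H^1(\OO)=0$. Then $M$ and $M'$
are homologous in $X$.
\end{lemma}
\begin{proof}
By Kodaira's theorem \cite{Kodaira}, the Douady space of $X$ is smooth
of dimension $1$ at $M$ and at $M'$. The sections of the normal bundles
have no zeros, so the nearby hypersurfaces fill neighbourhoods of $M$
and $M'$.

The connected components of the space of effective divisors on any
compact complex manifold are compact (\cite{Fujiki2}). Hence $M$ is a
member of a nonconstant family of divisors $M_t$ parametrized by a
smooth connected compact curve $T$. All $M_t$ are homologous to $M$, and
all but finitely many are smooth and connected. Their union is analytic
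and contains an open set, so it equals $X$.

Let $M'_s$ be a small deformation of $M'$. It is a compact K\"ahler
manifold disjoint from $M$. Choose $t$ such that $M_t$ meets $M'_s$. The
class of $M_t$ vanishes on $M'_s$, whereas a nonzero effective divisor
on a compact K\"ahler manifold has a nonzero class. Therefore
$M'_s\subset M_t$. Each $M_t$ has finitely many components, so
infinitely many values of $t$ occur as $s$ varies. For one of them $M_t$
is irreducible, and then $M'_s=M_t$.
\end{proof}

A smooth projective variety is K\"ahler, and a Moishezon manifold
belongs to $\mathcal C$. So Theorems~\ref{T:kahler}, \ref{T:algebraic},
\ref{T:moishezon} and \ref{T:compact}, together with the case of curves
recalled in the introduction, give the following.

\begin{corollary}\label{C:chain}
Every projective snc curve has all the properties \textup{(1)--(5)} of
the introduction. For projective snc varieties of any fixed dimension
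$n\geq2$, each of the implications
$$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$$
is strict.
\end{corollary}

\begin{remark*}
We do not know whether a projective snc hypersurface in a compact
K\"ahler manifold is always a hypersurface in a smooth projective
variety.
\end{remark*}

\end{document}
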